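\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Fully nonlinear evolution of a zero-pressure cosmological medium:\\
Proof of the relativistic-Newtonian correspondence with a sharp error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang and Noh showed that an irrotational zero-pressure fluid in a flat Friedmann background obeys the Newtonian equations to the second order in perturbations, if gravitational waves are left out. Here we \emph{prove} a correspondence between \emph{exact} solutions of the two theories. Let $\ve$ be the amplitude of the primordial curvature perturbation and $\delta_L(t)$ that of the linear density contrast. For matched scalar-type initial conditions, the relativistic and Newtonian densities of each fluid element differ by a fraction of at most $C\ve\delta_L^2$. Only $\ve$ has to be small. The bound holds from the big bang, through horizon crossing, and into the nonlinear regime for as long as the Newtonian flow stays regular, and $C$ depends neither on the scale nor on the cosmological constant. The induced gravitational waves are fully included, and primordial ones add an explicit term. We also bound the errors in the expansion, shear, metric and tidal field. Finally, we show that the error is genuinely of third order: it \emph{cannot} be removed by changing the gauge, the growing-mode Newtonian flow, or the pairing of fluid elements.
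\end{abstract}

\maketitle

\section{Introduction}

For matter without pressure, the theories of Einstein and Newton agree in cosmology far better than their foundations suggest. They have the same homogeneous world models \cite{Background} and the same linear density perturbations \cite{Linear}. Hwang and Noh \cite{HN} carried this agreement to the second order, on all scales, for an irrotational fluid in a flat background. Their result excludes gravitational waves and identifies no relativistic counterpart of the Newtonian potential.

Later work went to higher orders. At the third order Hwang and Noh found correction terms, which are smaller than the quadratic terms by a factor of the curvature perturbation \cite{Third}. They left open whether their identification of variables was the best one. The effect of such terms on the spectra has been computed, with the induced vector and tensor modes \cite{Loops}, and fully nonlinear perturbation equations have been written down \cite{Exact}. Newtonian simulations have also been interpreted relativistically through dictionaries \cite{Dictionary} and Newtonian motion gauges \cite{NM}. These studies assess the error by counting orders. They do not bound the distance between a Newtonian solution and an exact relativistic one.

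Bounds of that kind are known in the Newtonian limit. Oliynyk constructed cosmological solutions with post-Newtonian expansions of any order on a finite time interval \cite{Oliynyk}. Liu and Oliynyk established the limit globally to the future for $\Lambda>0$ \cite{LO}. These theorems are formulated for fluids with pressure and start after the big bang. They concern the limit $v/c\to0$, in which the Newtonian structures become small compared with the horizon, and so do not address the claim of \cite{HN} about horizon and super-horizon scales. For dust, the Friedmann model with $\Lambda>0$ is known to be stable to the future \cite{HS}, but that theorem involves no Newtonian comparison.

In this work we prove one estimate for exact solutions which covers all these regimes. In the simplest case it reads
\begin{equation}
 \left|\ln\frac{\tilde\mu}{\tilde\varrho}\right|\le C\,\ve\,\delta_L(t)^2 ,
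 \label{headline}
\end{equation}
where $\tilde\mu$ and $\tilde\varrho$ are the relativistic and Newtonian densities of a fluid element at the same proper time. The right-hand side is cubic in the amplitude, so the second-order correspondence follows. It also tends to zero with $\ve$ at fixed $\delta_L$, so the Newtonian nonlinearities are correct to \emph{all} orders. The precise statement is in \S\ref{sec:IC} and the proof is in \S\ref{sec:Proof}. In \S\ref{sec:Sharp} we show that the cubic order cannot be improved.

We use several known ideas. The description of dust by a coframe, which is integrable in the Newtonian case, is that of \cite{Coframe}. The curvature equations and their hyperbolic character are in \cite{Maartens,Friedrich}. That a Newtonian flow determines a post-Newtonian spatial curvature and magnetic Weyl tensor was found in \cite{MT,Magnetic}. Coordinates in which matter follows Newtonian paths are the idea behind \cite{NM}. Our contribution is to close these ingredients into a nonlinear estimate which is uniform in time and scale. Units are such that $c=1$.

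\section{Basic equations}
\label{sec:Basic}

The background is a flat Friedmann model with dust density $\mu$, scale factor $a$ and any $\Lambda\ge0$. Space is a periodic box of comoving side $2\pi$. The conformal time $\eta$ is counted from the big bang, so perturbations of the size of the box are super-horizon for $\eta\ll1$ and have entered the horizon when $\eta\gg1$. We put
\[
 \cH\equiv a'/a=aH,\qquad m\equiv4\pi G\mu a^2=\cH^2-\cH',\qquad m'=-\cH m .
\]
We define the growth function by $(a^2D')'=a^2$, with $D=a^2D'=0$ at $\eta=0$. The quantity $a(\cH D'+mD-1)$ is then constant and vanishes initially. Hence
\begin{equation}
 \cH D'+mD=1,\qquad D''+\cH D'=mD,\qquad D'=m\int_0^\eta D\,d\eta .
 \label{D}
\end{equation}
For $\Lambda=0$ we have $D=\eta^2/10$. In general, with constants independent of the background,
\begin{equation}
 D'\le\eta,\quad \eta^2\lesssim D\le\tfrac12\eta^2,\quad \cH D'\le1,\quad mD\le1,\quad
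 mD'^2\le\tfrac32,\quad \frac{mD^2}{D'}\lesssim\eta,\quad D'^2\lesssim mD^2 .
 \label{Dbounds}
\end{equation}
The first bound holds because $a$ increases. For the lower bound on $D$, note that $D/\eta^2$ is a continuous positive function of $\Lambda/(G\mu)$ alone. It tends to $1/10$ at early times, and to a positive limit at late times because $\eta$ is bounded for $\Lambda>0$. The rest follow from Eq.~(\ref{D}) and $m\le\frac32\cH^2$.

Irrotational dust moves orthogonally to the slices of constant proper time. Without any approximation we can therefore take
\begin{equation}
 ds^2=a^2\left[-d\eta^2+g_{ij}(dx^i-w^id\eta)(dx^j-w^jd\eta)\right].
 \label{metric}
\end{equation}
The coordinate velocity $\mathbf w$ of the dust can be prescribed freely, and this fixes the spatial gauge. We will take $\mathbf w=\nabla U$ to be the velocity of a Newtonian flow. No scalar, vector or tensor part of $g_{ij}$ is dropped. From now on a prime denotes $\partial_\eta+\mathbf w\cdot\nabla$ on functions, and the corresponding Lie derivative on spatial forms. The operators $\nabla$ and $\Delta$ are those of flat space.

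The density is $\tilde\mu=\mu(1+\delta)$. The expansion tensor is $\theta=HI+K/a$, where $K$ is a symmetric matrix of components in a $g$-orthonormal coframe $e^a$, propagated by $(e^a)'=K_{ab}e^b$. We put $\tau\equiv\tr K$; the variable $\kappa$ of \cite{HN} is $-\tau/a$. The matrix $e=(e_a^i)$ holds the components of the dual frame. We denote the Schouten tensor of $g$ by $S\equiv\mathrm{Ric}-\frac14RI$, and its Einstein tensor by $\cG\equiv S-(\tr S)I$.

The connection one-forms $A^a$ of $g$ define $d_AV^a\equiv dV^a+\epsilon_{abc}A^b\wedge V^c$. With $*e^a\equiv\frac12\epsilon_{abc}e^b\wedge e^c$, Cartan's equations are
\begin{equation}
 d_Ae^a=0,\qquad \Omega^a\equiv dA^a+\tfrac12\epsilon_{abc}A^b\wedge A^c=\cG_{ab}*\!e^b .
 \label{Cartan}
\end{equation}
For any matrix field $T$, symmetric or not, we define $d_A(T_{ab}e^b)\equiv(\Curl T)_{ab}*\!e^b$, that is,
\begin{equation}
 (\Curl T)_{ab}=\epsilon_{bcd}\,e_c^i\partial_iT_{ad}+(A\star T)_{ab}.
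 \label{Curl}
\end{equation}
Here $\star$ stands for any bilinear expression with constant coefficients. The flat operator, with $e=I$ and $A=0$, is $\Curl_0$. If $T$ is symmetric, then $\Curl T$ is tracefree, and it is symmetric precisely when $T-(\tr T)I$ is divergence-free.

Einstein's equations and the frame propagation give
\begin{align}
 e'&=e\,\nabla\nabla U-Ke, \label{e-eq}\\
 K'+2\cH K+K^2&=-Z,\qquad Z\equiv S+Q(K), \label{K-eq}\\
 m\delta&=\tr S+\cH\tau+\tfrac14(\tau^2-\tr K^2), \label{Ham}\\
 B&\equiv\Curl K=B^T, \label{Mom}\\
 \delta'+(1+\delta)\tau&=0, \label{cont}\\
 \tau'+\cH\tau+\tr K^2+m\delta&=0, \label{Ray}
\end{align}
where
\begin{equation}
 Q(K)\equiv\tau K-K^2-\tfrac14(\tau^2-\tr K^2)I,\qquad Q-(\tr Q)I=-\cof K ,
 \label{Q}
\end{equation}
and $\cof K$ is the cofactor matrix. Equations (\ref{Ham}) and (\ref{Mom}) are the energy and momentum constraints. Equation (\ref{K-eq}) is the ADM propagation equation $\dot\theta+(\tr\theta)\theta+\mathrm{Ric}/a^2=(4\pi G\tilde\mu+\Lambda)I$, with $\delta$ eliminated by Eq.~(\ref{Ham}). Equations (\ref{cont}) and (\ref{Ray}) are the energy conservation and Raychaudhuri equations. Up to a factor, $B$ is the magnetic Weyl tensor.

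We also need the evolution of $S$ and $B$. Write $(A^a)'=T_{ab}e^b$. Differentiating $d_Ae^a=0$ gives $B+(\tr T)I-T^T=0$, so $T=B$. It follows that $(\Omega^a)'=d_A(B_{ab}e^b)$. Since $(*e^b)'=(\tau I-K)_{bc}*\!e^c$, Eq.~(\ref{Cartan}) gives
\begin{equation}
 \cG'+\cG(\tau I-K)=\Curl B .
 \label{G-eq}
\end{equation}
The right-hand side is tracefree, so this is equivalent to
\begin{equation}
 S'+J(K,S)=\Curl B,\qquad J(K,S)\equiv\cG(\tau I-K)-\tfrac12\tr[\cG(\tau I-K)]\,I .
 \label{S-eq}
\end{equation}
In the same way, differentiating the definition of $\Curl$ gives
\begin{equation}
 (\Curl T)'+(\Curl T)(\tau I-K)=\Curl(T'+TK)+B\star T .
 \label{commute}
\end{equation}
For $T=K$, using Eq.~(\ref{K-eq}), this becomes
\begin{equation}
 B'+2\cH B+\Curl Z=K\star B .
 \label{B-eq}
\end{equation}
Equations (\ref{S-eq}) and (\ref{B-eq}) carry the gravitational waves to all orders.

We write $\|\cdot\|_j$ for the Sobolev norm with $j$ square-integrable derivatives, and $\langle\cdot\rangle$ for the mean with respect to $d^3x$. We fix an integer $s\ge3$ and use the standard product, composition and commutator estimates \cite{Taylor}. For $j\ge3$ and any function $b(\eta)$, they show that $y'+by=F$ implies
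\begin{equation}
 \frac{d}{d\eta}\|y\|_j+b\|y\|_j\le C\|\mathbf w\|_j\|y\|_j+\|F\|_j .
 \label{transport}
\end{equation}

One consequence will be used repeatedly. Suppose that
\[
 y'+z=F_1,\qquad z'+\cH z+my=F_2 ,
\]
and let $n[y,z]$ be the larger of $n_1=\|y\|_j/D$ and $n_2=\|z\|_j/D'$. By Eqs.~(\ref{D}) and (\ref{transport}), the linear terms contribute at most $(D'/D)(n_2-n_1)$ to $dn_1/d\eta$, and at most $(mD/D')(n_1-n_2)$ to $dn_2/d\eta$. They therefore never increase the larger of the two, and
\begin{equation}
 \frac{dn}{d\eta}\le C\|\mathbf w\|_j\,n+\frac{\|F_1\|_j}{D}+\frac{\|F_2\|_j}{D'} .
 \label{compare}
\end{equation}
Derivatives of norms are understood as upper right derivatives.

\section{Newtonian equations}
\label{sec:Newton}

The Newtonian equations for a potential flow $\mathbf w=\nabla U$ are
\begin{equation}
 \delta_N'+(1+\delta_N)\Delta U=0,\qquad \mathbf w'+\cH\mathbf w=-\nabla\Phi,\qquad \Delta\Phi=m\delta_N ,
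 \label{Newton}
\end{equation}
where $\delta_N$, $U$ and $\Phi$ have zero mean. With $K_N\equiv\nabla\nabla U$ and $\tau_N\equiv\Delta U$, they imply Eqs.~(\ref{cont}) and (\ref{Ray}) for the Newtonian variables.

Let $f(\mathbf x)$ be smooth with zero mean; it will play the role of the primordial curvature perturbation. We call a smooth solution on $0<\eta<\eta_*$ a \emph{growing flow} with amplitude $\ve\le1$ and bound $M$ if
\begin{equation}
 \|f\|_{s+4}\le\ve,\qquad \delta_L\equiv\ve D\le M,\qquad
 \left\|\frac{\delta_N}{D}+\Delta f\right\|_{s+1}+\left\|\frac{\tau_N}{D'}-\Delta f\right\|_{s+1}\le M\ve^2D .
 \label{growing}
\end{equation}
The number $M$ need \emph{not} be small.

Such a flow exists for every $f$ while $\delta_L\le c_0$, where $c_0$ and $M$ depend only on $s$. To see this, solve Eq.~(\ref{Newton}) locally in time \cite{BRR} from $\delta_N=-D\Delta f$, $U=D'f$ at a time $\eta_0$. Equation (\ref{compare}) for $n[\delta_N,\tau_N]$ with $j=s+2$ gives $dn/dD\le Cn^2$. Thus $n\lesssim\ve$ while $\ve D\le c_0$, and the higher norms then obey linear inequalities. Next, Eq.~(\ref{compare}) for $n[\delta_N+D\Delta f,\tau_N-D'\Delta f]$ with $j=s+1$ gives $dn/dD\lesssim\ve n+\ve^2$, so $n\lesssim\ve^2D$. A subsequence with $\eta_0\to0$ converges to the required flow.

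For $\Lambda>0$ the function $D$ is bounded, so small flows exist for all time. For $\Lambda=0$ and a fixed profile $f/\ve$, the density depends on $\ve$ and $\eta$ only through $\delta_L$. Equation (\ref{growing}) then holds, with $M$ independent of $\ve$, up to any value of $\delta_L$ before the first Newtonian singularity.

From now on the constants in $\lesssim$ may depend on $s$ and $M$, and on nothing else. Equations (\ref{Dbounds}) and (\ref{growing}) give
\begin{equation}
 \ve^{1/2}(1+\eta)\lesssim1,\qquad \|\delta_N\|_{s+1}\lesssim\ve D,\qquad \|U\|_{s+3}\lesssim\ve D',\qquad \|\Phi\|_{s+3}\lesssim\ve .
 \label{Nbounds}
\end{equation}

We now show that a Newtonian flow satisfies flat-space versions of Eqs.~(\ref{K-eq}) and (\ref{S-eq}) \emph{exactly}. Define
\[
 \zeta\equiv\cH U-\Phi,\qquad Z_N\equiv-\nabla\nabla\zeta,\qquad S_N\equiv Z_N-Q(K_N).
\]
The gradient of the Euler equation is
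\begin{equation}
 K_N'+2\cH K_N+K_N^2=-Z_N,\qquad\text{and}\qquad \Curl_0K_N=\Curl_0Z_N=0 .
 \label{KN-eq}
\end{equation}
By Eq.~(\ref{Q}) we have $\cG_N\equiv S_N-(\tr S_N)I=(\Delta\zeta)I-\nabla\nabla\zeta+\cof K_N$. In terms of forms,
\begin{equation}
 (\cG_N)_{ab}*\!dx^b=\epsilon_{abc}\left(d\zeta_{,b}\wedge dx^c+\tfrac12dw^b\wedge dw^c\right).
 \label{GN}
\end{equation}
This form is exact, so $\langle S_N\rangle=0$.

Let $\mathbf p\equiv(\nabla\zeta)'$. We differentiate Eq.~(\ref{GN}), using $(dx^c)'=dw^c$ and $\nabla\zeta+\mathbf w'=-2\nabla\Phi$. The right-hand side becomes $d[\epsilon_{abc}(p_b\,dx^c-2\Phi_{,b}\,dw^c)]$. Thus
\begin{equation}
 \cG_N'+\cG_N(\tau_NI-K_N)=\Curl_0B_N,\qquad (B_N)_{ad}\equiv\epsilon_{abd}\,p_b-2\epsilon_{abc}\Phi_{,b}w_{c,d} .
 \label{BN}
\end{equation}
The continuity and Poisson equations give
\begin{equation}
 (\partial_\eta+\cH)\Phi=-mU-\Delta^{-1}\nabla\cdot(\mathbf w\Delta\Phi),
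 \label{Phi-eq}
\end{equation}
while $(\cH\mathbf w)'=-m\mathbf w-\cH\nabla\Phi$. The linear terms in $\mathbf p$ cancel, leaving
\begin{equation}
 \mathbf p=\nabla\Delta^{-1}\nabla\cdot(\mathbf w\Delta\Phi)-\mathbf w\cdot\nabla\nabla\Phi .
 \label{p}
\end{equation}
Hence $\tr\Curl_0B_N=2(\nabla\cdot\mathbf p-\Delta\Phi\,\Delta U+\Phi_{,bc}U_{,bc})=0$, and Eq.~(\ref{BN}) is equivalent to
\begin{equation}
 S_N'+J(K_N,S_N)=\Curl_0B_N .
 \label{SN-eq}
\end{equation}

These fields obey
\begin{equation}
 \|S_N+\nabla\nabla f\|_{s+1}\lesssim\ve^2\eta^2,\quad \|S_N\|_{s+1}+\|Z_N\|_{s+1}\lesssim\ve,\quad
 \|B_N\|_{s+1}\lesssim\ve^2\eta,\quad \|B_N'+2\cH B_N\|_s\lesssim\ve^2 .
 \label{SNbounds}
\end{equation}
The first two follow from $\|\zeta-f\|_{s+3}\lesssim\ve^2D$, which is a consequence of Eq.~(\ref{growing}) and $\cH D'+mD=1$. For the others, Eqs.~(\ref{BN}) and (\ref{p}) show that $B_N=\mathcal B(\mathbf w,\Phi)$ is \emph{bilinear}, with $\|\mathcal B(\mathbf w,\Phi)\|_j\lesssim\|\mathbf w\|_{j+1}\|\Phi\|_{j+2}$. This gives the third bound, and also
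\[
 (\partial_\eta+2\cH)B_N=-\mathcal B(\nabla\Phi+\mathbf w\cdot\nabla\mathbf w,\Phi)+\mathcal B\big(\mathbf w,(\partial_\eta+\cH)\Phi\big).
\]
By Eq.~(\ref{Phi-eq}), this expression and $\mathbf w\cdot\nabla B_N$ have norms $\lesssim\ve^2+\ve^3\eta^2+\ve^2mD'^2\lesssim\ve^2$.

\section{Issue of initial conditions}
\label{sec:IC}

The relativistic growing mode is specified by a smooth \emph{seed metric} $k_{ij}(\mathbf x)$, which is the limit of $g_{ij}$ at the big bang \cite{Seed}. Let $S[k]$ be its Schouten tensor in the frame $e=k^{-1/2}$. For $k_{ij}=(1+2f)\delta_{ij}$ we have $S[k]=-\nabla\nabla f$ to the linear order. For a general seed we measure the mismatch with the Newtonian flow by
\begin{equation}
 h\equiv\|S[k]+\nabla\nabla f\|_{s+1},\qquad r\equiv\|\tr S[k]+\Delta f\|_{s+1}.
\end{equation}
Thus $r$ is the mismatch in the scalar curvature. When $r=O(\ve^2)$, the number $h$ measures the primordial gravitational waves, up to terms of order $\ve^2$.

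Any $f$ has the seed $k_{ij}=\exp(2f)\delta_{ij}$, for which $h$ and $r$ are $O(\ve^2)$. This nonzero $r$ is the known relativistic correction to the second-order initial conditions \cite{BHW}.

Conversely, every conformally flat seed near the flat metric can be matched with $r=0$. Let the seed be $\psi^4\delta_{ij}dq^idq^j$, with $\psi-1=O(\ve)$ in a sufficiently high Sobolev norm, and put $\sigma=\psi^5/\langle\psi^5\rangle$. Following Moser \cite{Moser}, let $\mathbf x(\mathbf q)$ be the flow from $u=0$ to $u=1$ of the vector field $\nabla\Delta^{-1}(\sigma-1)/[(1-u)\sigma+u]$. Then $\mathbf x=\mathbf q+O(\ve)$ and $d^3x=\sigma\,d^3q$. Because $R=-8\psi^{-5}\Delta_q\psi$, we have $\int R\,d^3x=0$. We can therefore define $f$ by $\Delta_xf=-R/4$. This gives $r=0$ and $h=O(\ve^2)$, and we call such initial conditions \emph{matched}.

To state the result we introduce the tidal field $\cE\equiv Z+\cH K$. By Eq.~(\ref{K-eq}) and the geodesic deviation equation, the curvature felt by the dust is $R_{a0b0}=-(\ddot a/a)\delta_{ab}+\cE_{ab}/a^2$.

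Our main result is the following. \emph{For each $s\ge3$ and $M$ there are positive constants $\ve_*$, $c_*$ and $C$, depending only on $s$ and $M$, with this property. Take any background with $\Lambda\ge0$, any growing flow on $0<\eta<\eta_*$ with bound $M$ and amplitude $\ve\le\ve_*$, and any seed with}
\begin{equation}
 \|k-I\|_{s+3}\le\ve,\qquad r\le M\ve^2,\qquad h\le c_*\ve .
 \label{seed}
\end{equation}
\emph{Then Einstein's equations for dust have a classical solution of the form (\ref{metric}) on the whole interval $0<\eta<\eta_*$, with $\mathbf w$ equal to the Newtonian velocity and $g\to k$ as $\eta\to0$. With $\lambda\equiv\ve^2+h/(1+\eta)$, it satisfies}
\begin{align}
 \frac1D\left\|\ln\frac{1+\delta}{1+\delta_N}\right\|_{s+1}+\frac1{D'}\|\tau-\tau_N\|_{s+1}&\le C(r+\ve D\lambda), \label{main1}\\
 \|K-\nabla\nabla U\|_{s+1}&\le C\eta\lambda, \label{main2}\\
 \|g-I\|_{s+1}&\le C(\ve+h\eta), \label{main3}\\
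 \|\cE-\nabla\nabla\Phi\|_s&\le C(1+\eta)\lambda . \label{main4}
\end{align}
For matched initial conditions $r=0$ and $\lambda\lesssim\ve^2$, and Eq.~(\ref{main1}) gives Eq.~(\ref{headline}).

That the dust follows the Newtonian paths is merely our gauge choice. The content of the result is that the spatial metric stays nearly flat in this gauge, and that quantities measured by comoving observers stay near their Newtonian values.

\section{A proof}
\label{sec:Proof}

We start the solution at a time $\eta_0\le1$, derive bounds which do not depend on $\eta_0$, and then let $\eta_0\to0$. We may assume $c_*\le1$.

\subsection{Initial data and error variables}

At $\eta_0$ we take
\begin{equation}
 e=k^{-1/2},\qquad K=-D'S[k].
\end{equation}
The momentum constraint holds exactly, by the contracted Bianchi identity of $k$. We use Eq.~(\ref{Ham}) to define $\delta$. Equations (\ref{D}) and (\ref{Dbounds}) give $\delta=D\tr S[k]+O(\ve^2D^2)$, so the density is positive. Smooth data which satisfy the constraints have a smooth local development as an Einstein-dust solution \cite{Bruhat,Friedrich}. The dust is geodesic and initially normal to the slice, so this development can be written as in Eq.~(\ref{metric}).

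Let $P_0(\mathbf x)$ be the value of $S-S_N$ at $\eta_0$. Put $P\equiv\chi P_0$ with $\chi\equiv(1+\eta_0)^2/(1+\eta)^2$. Equations (\ref{Nbounds}) and (\ref{SNbounds}) give
\begin{equation}
 \|P\|_{s+1}+\|P'\|_s\lesssim\ve^2+h\chi .
 \label{P}
\end{equation}
The error variables are
\[
 \gamma\equiv e-I,\quad X\equiv K-K_N,\quad Y\equiv S-S_N-P,\quad V\equiv B-B_N,\quad \ell\equiv\ln\frac{1+\delta}{1+\delta_N},
\]
and we measure them by
\[
 \Gamma\equiv\|\gamma\|_{s+1},\quad \cX\equiv\|X\|_{s+1},\quad W\equiv(\|Y\|_s^2+\|V\|_s^2)^{1/2},\quad
 \nu\equiv|\langle X\rangle|,\quad n\equiv n[\ell,\tr X],
\]
with $j=s+1$ in $n$. At $\eta_0$ we have $Y=0$ and $\|\Curl S[k]\|_s\lesssim h+\ve^2$. Therefore
\begin{equation}
 \Gamma\lesssim\ve,\qquad \cX+W+\nu\lesssim\eta_0(\ve^2+h),\qquad n\lesssim r+\ve^2\eta_0^2\qquad\text{at }\eta=\eta_0 .
 \label{initial}
\end{equation}

We work on the largest interval on which the solution is smooth and
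\begin{equation}
 \Gamma\le\ve^{1/2},\qquad \cX\le\ve\eta,\qquad W\le\ve,\qquad n\le\ve .
 \label{boot}
\end{equation}
For small $\ve_*$ and $c_*$ these inequalities are strict at $\eta_0$. They imply $\|K\|_{s+1}\lesssim\ve\eta\lesssim\ve^{1/2}$ and $\|S\|_s\lesssim\ve$. The connection is linear in $\nabla\gamma$, with coefficients smooth in $\gamma$. Hence
\begin{equation}
 \|A\|_s\lesssim\Gamma,\qquad |\langle A^a_i\rangle|\lesssim\Gamma^2,\qquad \|(\Curl-\Curl_0)T\|_s\lesssim\Gamma\|T\|_{s+1}.
 \label{A}
\end{equation}
Also, Eqs.~(\ref{K-eq}) and (\ref{transport}) give $d(a^2\|K\|_s)/d\eta\lesssim\ve a^2=\ve(a^2D')'$. Thus
\begin{equation}
 \|K\|_s+\|X\|_s\lesssim\ve D' .
 \label{decay}
\end{equation}
This bound supplies the decay needed when $\Lambda$ dominates.

\subsection{Five estimates}

\emph{Gravitational waves.} We subtract Eq.~(\ref{SN-eq}) from Eq.~(\ref{S-eq}), and use $\Curl_0Z_N=0$ in Eq.~(\ref{B-eq}). The result is
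\begin{align}
 Y'-\Curl V&=(\Curl-\Curl_0)B_N-P'-J(X,S_N)-J(K,Y+P), \label{Y-eq}\\
 V'+2\cH V+\Curl Y&=K\star(V+B_N)-(B_N'+2\cH B_N)-(\Curl-\Curl_0)Z_N\nonumber\\
 &\quad-\Curl[P+Q(K)-Q(K_N)]. \label{V-eq}
\end{align}
The coefficient $\epsilon_{bcd}e_c^i$ in Eq.~(\ref{Curl}) is antisymmetric in $b$ and $d$, so the left-hand sides form a symmetric hyperbolic system. We apply up to $s$ derivatives, multiply by the same derivatives of $Y$ and $V$, and integrate. The principal terms cancel after an integration by parts, and the term $2\cH V$ has a favorable sign. The commutators and connection terms contribute $\lesssim(\Gamma+\ve\eta)W$ to $dW/d\eta$.

By Eqs.~(\ref{SNbounds}), (\ref{P}) and (\ref{A}), the two right-hand sides have $s$-norms bounded, respectively, by constant multiples of
\[
 \ve^2\eta\Gamma+\ve^2+h\chi+\ve\cX+\ve\eta W,\qquad
 \ve\eta W+\ve^2+\ve\Gamma+h\chi+\ve\eta\cX .
\]
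Therefore
\begin{equation}
 \frac{dW}{d\eta}\lesssim\ve^{1/2}(W+\cX)+\ve\Gamma+\ve^2+h\chi .
 \label{est-W}
\end{equation}
Subtracting $B_N$ is essential here. Without it, Eq.~(\ref{Y-eq}) would have a source of size $\ve^2\eta$, which is too large inside the horizon.

\emph{Frame.} Equation (\ref{e-eq}) reads $\gamma'=\gamma K_N-K\gamma-X$. Thus
\begin{equation}
 \frac{d\Gamma}{d\eta}\lesssim\ve\eta\Gamma+\cX .
 \label{est-G}
\end{equation}

\emph{Density and expansion.} Equations (\ref{cont}) and (\ref{Ray}) hold in both theories. Their differences are
\begin{equation}
 \ell'+\tr X=0,\qquad
 (\tr X)'+\cH\tr X+m\ell=-m\left[(1+\delta_N)(\exp\ell-1)-\ell\right]-\tr(2K_NX+X^2).
 \label{l-eq}
\end{equation}
Since $\|\ell\|_{s+1}\le Dn\le\ve D\le M$, the first term on the right has $(s+1)$-norm $\lesssim\ve mD^2n$. The second has norm $\lesssim(\|K_N\|_{s+1}+\sup|X|)\cX\lesssim\ve D'\cX$, by Eq.~(\ref{decay}). Equations (\ref{compare}) and (\ref{Dbounds}) now give
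\begin{equation}
 \frac{dn}{d\eta}\lesssim\ve\eta n+\ve\cX .
 \label{est-n}
\end{equation}

\emph{Shear.} For a nonzero Fourier mode, $\Curl_0X$ determines the components of $X$ whose second index is transverse to the wave vector. By symmetry it determines those whose first index is transverse. The one remaining component follows from the trace. Hence, for any symmetric $X$,
\begin{equation}
 \|X\|_{j+1}\lesssim\|\Curl_0X\|_j+\|\tr X\|_{j+1}+|\langle X\rangle| .
 \label{elliptic}
\end{equation}
In our case $\Curl_0X=V+B_N-(\Curl-\Curl_0)K$, so
\begin{equation}
 \cX\lesssim W+\nu+\eta\,(n+\ve\Gamma+\ve^2).
 \label{est-X}
\end{equation}

\emph{Homogeneous mode.} We average the difference of Eqs.~(\ref{K-eq}) and (\ref{KN-eq}). Since $\langle S_N\rangle=0$, we obtain $d\nu/d\eta\lesssim\ve\eta\cX+|\langle S\rangle|$. The immediate bound $|\langle S\rangle|\lesssim\Gamma^2$ would not suffice for large $M$. To improve it, we use Eq.~(\ref{Cartan}) and Stokes' theorem:
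\begin{equation}
 \int\Omega^a\wedge dx^b=\frac12\epsilon_{acd}\int A^c\wedge A^d\wedge dx^b .
\end{equation}
The left-hand side is $\int\cG_{ab}\,d^3x+O(\Gamma\|S\|_0)$. On the right we use the flat Hodge decomposition $A^c=d\phi^c+\hat A^c$, where $\hat A^c$ is divergence-free. Equations (\ref{Cartan}) and (\ref{A}) give
\[
 \|d\phi\|_0\lesssim\Gamma,\qquad \|\hat A\|_0\lesssim\|dA\|_0+|\langle A\rangle|\lesssim\|S\|_0+\Gamma^2 .
\]
The term $d\phi^c\wedge d\phi^d\wedge dx^b$ integrates to zero, and every other term contains $\hat A$. Thus $|\langle S\rangle|\lesssim\Gamma(\|S\|_0+\Gamma^2)\lesssim\ve\Gamma$, and
\begin{equation}
 \frac{d\nu}{d\eta}\lesssim\ve^{1/2}\cX+\ve\Gamma .
 \label{est-nu}
\end{equation}

\subsection{Closing the estimates}

Let $\cN\equiv W+\nu+\ve^{1/2}\Gamma+\ve^{-1/2}n$. Since $\eta\lesssim\ve^{-1/2}$, Eq.~(\ref{est-X}) gives $\cX\lesssim\cN+\ve^{3/2}$. The four differential inequalities then combine into
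\begin{equation}
 \frac{d\cN}{d\eta}\lesssim\ve^{1/2}\cN+\ve^2+h\chi .
\end{equation}
The interval has length $\lesssim\ve^{-1/2}$, and $\int\chi\,d\eta\le2$. Gronwall's inequality and Eq.~(\ref{initial}) therefore give $\cN\lesssim\ve^{3/2}+h$.

We insert this bound into Eqs.~(\ref{est-W}) and (\ref{est-nu}), and find $d(W+\nu)/d\eta\lesssim\ve^2+\ve^{1/2}h+h\chi$. Because $\ve^{1/2}\lesssim1/(1+\eta)$, integration gives $W+\nu\lesssim\eta\lambda$. For the same reason $n+\ve\Gamma\le\ve^{1/2}\cN\lesssim\lambda$. We now use Eq.~(\ref{est-X}), and then Eqs.~(\ref{est-G}) and (\ref{est-n}). As $\eta\lambda$ increases with $\eta$ and $\ve\eta^2\lesssim1$, we arrive at
\begin{equation}
 W+\cX\lesssim\eta\lambda,\qquad \Gamma\lesssim\ve+h\eta,\qquad n\lesssim r+\ve^2\eta_0^2+\ve\eta^2\lambda .
 \label{final}
\end{equation}
Each of these bounds is at most a constant times $(\ve^{1/2}+c_*)$ times the corresponding bound in Eq.~(\ref{boot}). For small $\ve_*$ and $c_*$, all four inequalities in Eq.~(\ref{boot}) thus hold with an extra factor $\frac12$, and none of them can end our interval.

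Nor can the solution cease to be smooth before $\eta_*$. Write $A^a=A_{ab}e^b$. The fields $(e,A,K,Z,B)$ satisfy Eqs.~(\ref{e-eq}), (\ref{K-eq}) and (\ref{B-eq}), together with $A'=B-AK$ and
\[
 Z'=\Curl B+(\text{a polynomial in }K,\ Z,\ \cH),
\]
which follows from Eqs.~(\ref{K-eq}) and (\ref{S-eq}). This is a quasilinear symmetric hyperbolic system. For such a system all Sobolev norms stay bounded on a finite interval as long as the $C^1$ norm does \cite{Taylor}, and we have bounded the $s$-norm with $s\ge3$. At a supposed final time we would therefore have smooth data with positive density which satisfy the constraints, and local existence would extend the solution. Hence Eq.~(\ref{final}) holds on all of $\eta_0\le\eta<\eta_*$.

For the tidal field, $Z-Z_N=Y+P+Q(K)-Q(K_N)$ has $s$-norm $\lesssim(1+\eta)\lambda$, and so does $K^2-K_N^2$. The argument leading to Eq.~(\ref{decay}), applied to the difference of Eqs.~(\ref{K-eq}) and (\ref{KN-eq}), gives $\|X\|_s\lesssim D'(1+\eta)\lambda$. Since $\cE-\nabla\nabla\Phi=Z-Z_N+\cH X$ and $\cH D'\le1$, Eq.~(\ref{main4}) follows.

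Finally we let $\eta_0\to0$. On each compact time interval, $e$, $K$ and $\ell$ are bounded in the $(s+1)$-norm and their time derivatives are bounded in the $s$-norm. By the Rellich and Arzel\`a-Ascoli theorems, a subsequence converges locally uniformly together with two spatial derivatives. The limit solves Eqs.~(\ref{e-eq})--(\ref{Ray}). By lower semicontinuity of the norms it obeys Eq.~(\ref{main4}) and the bounds on $\cX$, $\Gamma$ and $n$ in Eq.~(\ref{final}) with $\eta_0=0$, which give Eqs.~(\ref{main1})--(\ref{main3}). Since $\|\partial_\eta\gamma\|_s\lesssim\ve\eta$ uniformly in $\eta_0$, we have $g\to k$ as $\eta\to0$. The proof is complete.

\section{The third-order error is physical}
\label{sec:Sharp}

One might hope that another identification would make the correspondence exact at the third order. The density of a fluid element as a function of its proper time since the big bang does not depend on any gauge, so we use it as a test.

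Take $\Lambda=0$, $s=8$ and $0<\eta\le2$. Consider the solution constructed above from the matched seed with
\[
 \psi=1+\tfrac12\alpha(\cos q^1+\cos q^2),\qquad \alpha\to0^+ .
\]
We claim that \emph{this solution has a fluid element for which}
\begin{equation}
 \sup_{1\le\eta\le2}\left|\ln(\tilde\mu/\tilde\varrho)\right|\ge c\,\alpha^3
 \label{lower}
\end{equation}
\emph{for all small $\alpha$, with a fixed $c>0$. Here $\tilde\varrho$ is the density along any trajectory of any Newtonian growing flow with amplitude $O(\alpha)$ and a fixed bound $M$.}

The reason is that the induced gravitational waves oscillate. The second-order waves are known \cite{Tomita}; we derive the form we need. Remainders of fields are measured in $\|\cdot\|_4$, uniformly in $\eta$.

Write $c_i=\cos x^i$, $s_i=\sin x^i$ and $\Psi=\mathrm{diag}(-c_1,-c_2,0)$. We have $\cH=2/\eta$, $m=6/\eta^2$ and $D'=\eta/5$. Equations (\ref{e-eq}), (\ref{growing}) and (\ref{main1})--(\ref{main3}) give
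\[
 K=\alpha D'\Psi+O(\alpha^2),\quad \gamma=\gamma(0)+O(\alpha^2),\quad S=-\alpha\Psi+O(\alpha^2),\quad B=O(\alpha^2\eta),\quad \tr X=O(\alpha^3).
\]
Substitution in the definition of $J$ gives $SK-J(K,S)=2\alpha^2D'Q(\Psi)+O(\alpha^3)$. Let $\cC\equiv\Curl S$ be the Cotton tensor. It vanishes at $\eta=0$ because the seed is conformally flat. Equation (\ref{commute}) with $T=S$, together with Eqs.~(\ref{S-eq}) and (\ref{B-eq}), yields
\begin{align}
 \partial_\eta\cC&=\Curl_0\Curl_0B+2\alpha^2D'\Curl_0Q(\Psi)+O(\alpha^3),\nonumber\\
 \partial_\eta B+2\cH B&=-\cC-\alpha^2D'^2\Curl_0Q(\Psi)+O(\alpha^3).
 \label{second}
\end{align}
Here $Q(\Psi)=\frac12c_1c_2\,\mathrm{diag}(1,1,-1)=-\frac14\nabla\nabla(c_1c_2)+Q^{(t)}$, where
\[
 Q^{(t)}=\frac14\begin{pmatrix}c_1c_2&s_1s_2&0\\ s_1s_2&c_1c_2&0\\ 0&0&-2c_1c_2\end{pmatrix}
\]
is transverse and tracefree, and $\Curl_0\Curl_0Q^{(t)}=2Q^{(t)}$.

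Without the remainders, Eq.~(\ref{second}) with zero initial data is solved by $B=\alpha^2\beta(\eta)\Curl_0Q^{(t)}$, where $(\beta'+4\beta/\eta)'+2\beta=-\frac{12}{25}\eta$ and $\beta=O(\eta^3)$. In terms of a spherical Bessel function,
\begin{equation}
 \beta=-\frac6{25}\,\eta+\frac95\,\frac{j_2(\sqrt2\,\eta)}{\eta}.
\end{equation}
The homogeneous system does not increase $\|\cC\|_3^2+\|\Curl_0B\|_3^2$. The remainders therefore change $\cC$, and hence $B$, only by $O(\alpha^3)$ in $\|\cdot\|_3$.

Now $\Curl_0X=B-(\Curl-\Curl_0)K$. Up to $O(\alpha^3)$, the last term is $\eta$ times a time-independent field. The part of $S$ linear in $\gamma$ has zero mean, so $\langle S\rangle=\langle S[k]\rangle+O(\alpha^3)$. The averaged equation for $X$ then gives $\langle X\rangle=-D'\langle S[k]\rangle+O(\alpha^3)$. Thus the flat curl, the trace and the mean of $X-\alpha^2\beta Q^{(t)}$ are all proportional to $\eta$, up to $O(\alpha^3)$. By Eq.~(\ref{elliptic}),
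\begin{equation}
 X=\eta X_1(\mathbf x)+\alpha^2\beta\,Q^{(t)}+O(\alpha^3),\qquad X_1=O(\alpha^2).
\end{equation}

We follow the fluid element which starts at $\mathbf x=0$. It stays within $O(\alpha)$ of that point, where $\tr(\Psi Q^{(t)})=-\frac12$. Along it, for $1\le\eta\le2$, Eq.~(\ref{l-eq}) becomes
\begin{equation}
 L\ell\equiv\ell''+\frac2\eta\ell'-\frac6{\eta^2}\ell=\mathrm{const}\cdot\eta^2-\frac9{25}\alpha^3j_2(\sqrt2\,\eta)+O(\alpha^4).
 \label{third}
\end{equation}

A Newtonian growing flow cannot produce the Bessel function. For $\Lambda=0$, the terms of order $i$ in the standard perturbation series for $\delta_N$ and $\tau_N$ are proportional to $D^i$ and $D^{i-1}D'$ \cite{Goroff}. Subtract the first three orders and apply Eq.~(\ref{compare}) to the remainder, with $j=4$. This gives $dn/dD\lesssim\alpha n+\alpha^4D^2$, and $n\to0$ at $\eta=0$ by Eq.~(\ref{growing}). The remainder is therefore $O(\alpha^4)$. Integrating $d\mathbf x/dD=\mathbf w/D'$, each trajectory is a quadratic polynomial in $D$ up to $O(\alpha^3)$. Along it, $\ln(1+\delta_N)$ is a combination of $\eta^2$, $\eta^4$ and $\eta^6$, up to $O(\alpha^4)$.

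This applies both to the matched flow and to any competitor. Thus $\ln(\tilde\mu/\tilde\varrho)$ differs from $\ell$ by such a combination plus $O(\alpha^4)$, and $L$ maps the combination into the span of $\eta^2$ and $\eta^4$. Choose a smooth function $\phi$ with compact support in $(1,2)$ which is orthogonal to $\eta^2$ and $\eta^4$ and has $\int\phi\,j_2(\sqrt2\,\eta)\,d\eta=1$. With $L^\dagger$ the adjoint of $L$, Eq.~(\ref{third}) gives
\[
 \int(L^\dagger\phi)\ln(\tilde\mu/\tilde\varrho)\,d\eta=-\tfrac9{25}\alpha^3+O(\alpha^4).
\]
This proves Eq.~(\ref{lower}).

\section{Discussion}

We have replaced the second-order correspondence of equations in \cite{HN} by a correspondence of exact solutions. The density contrast need not be small, and the gravitational waves are included. Equation (\ref{main1}) shows that the suppression by the curvature perturbation, found at the third order in \cite{Third}, holds for the \emph{whole} relativistic correction. Equation (\ref{lower}) shows that the correction cannot be absorbed into the identification of variables. Within growing flows, the second is thus the last order at which the density histories of the two theories can agree exactly in general.

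The Newtonian potential also acquires a relativistic meaning. By Eq.~(\ref{main4}), its Hessian is the tidal field measured by the dust. For matched initial conditions the error is $O(\ve^2+\ve^2\eta)$, compared with a field of amplitude $\ve$ in the matter era. This is consistent with the absence of an exact second-order counterpart noted in \cite{HN}.

The estimate separates three sources of error in the density. The nonlinear evolution contributes $\ve\delta_L^2$. Initial conditions matched only to the linear order contribute $rD\lesssim\ve\delta_L$. Primordial gravitational waves contribute at most a constant times $h\eta\,\delta_L$. For $\Lambda>0$ and a final amplitude $\delta_L\le c_0$, these bounds cover the entire history of the universe.

As a by-product we have constructed dust solutions without symmetry or analyticity from a small seed metric prescribed at the big bang. The theorem of Anguige and Tod \cite{AT} allows arbitrary seeds and gives uniqueness for fluids with pressure, but treats dust only under Bianchi symmetry. We have not proved that the seed determines the dust solution uniquely.

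Several restrictions remain. First, the flow must be irrotational and single-stream, and our constants grow as shell crossing is approached. We have not evaluated them numerically. Second, $\ve$ is a Sobolev norm relative to the box. The result is uniform in the ratio of the box to the horizon, but power on scales much smaller than the box is weighted heavily. Third, we have shown sharpness only of the cubic order near horizon crossing. We do not claim that the dependence on $h$, or Eq.~(\ref{main4}), is optimal. Extensions to broad spectra, to several components and to the multi-stream regime are open.

\end{document}
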